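\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{remark}[thm]{Remark}
\newproof{pf}{Proof}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LG}{VN(G)}
\newcommand{\LO}{L^1(G)}
\newcommand{\LT}{L^2(G)}
\newcommand{\vphi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\,\overline{\otimes}\,}
\newcommand{\id}{\textnormal{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\begin{frontmatter}

\title{On the relative operator biflatness of the Fourier algebra}
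\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Crann and Tanko \cite{CT}: the Fourier algebra $A(G)$ of a locally compact group $G$ is relatively operator 1-biflat exactly when the diagonal $G_\Delta$ admits a contractive approximate indicator in $B(G\times G)$. The proof consists of one Hahn--Banach separation, followed by a comparison of two coefficients of the regular representation of $G\times G$. The first step also recovers their result that relative operator 1-flatness of $A(G)$ forces $G$ to be inner amenable. As a further application, we prove their conjecture that relative operator 1-biflatness of $A(G)$ characterizes the QSIN groups.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Ruan's theorem\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification:} Primary 43A30, 46L07; Secondary 46H25, 46L10, 46M18.} \cite{Ru} identifies the amenable locally compact groups as those whose Fourier algebra $A(G)$ is operator amenable. The weaker property of relative operator biflatness holds for more groups. Ruan and Xu \cite{RX} obtained it for the QSIN groups, a class which contains both the discrete and the amenable groups \cite{LR}. Aristov, Runde, and Spronk \cite{ARS} then isolated a sufficient condition in the Fourier--Stieltjes algebra, namely the existence of an approximate indicator for the diagonal subgroup $G_\Delta\leq G\times G$. Crann and Tanko proved that the contractive form of this condition is both necessary and sufficient for relative 1-biflatness \cite[Theorem 4.1]{CT}. Our main purpose is to give a simpler proof of their theorem, for all locally compact groups.

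The argument in \cite{CT}, which is the only one known to us, has two halves. The first produces almost conjugation invariant states in $A(G)$. It uses Wittstock's bimodule extension theorem, approximation by normal bimodule maps, a convexity argument, and a smoothing procedure that gives uniformity on compact sets. The second half represents these states by vectors $\xi$ in the standard positive cone and studies the functions $\la\lm(s)\rho(t)\xi,\xi\ra$. After a reduction to real-valued vectors, a weak* limit of the associated multipliers is shown to be a module projection through calculations with fundamental unitaries and the pentagonal relation. A second convexity argument then yields the approximate indicator.

We keep the invariant state and the cone vectors of \cite{CT}, as well as the above functions, which already appear in \cite[Theorem 2.4]{ARS}. The other steps just listed become unnecessary once we ask for different properties of the states: they should have \emph{small support}, and they need only be almost invariant \emph{on average} over a compact set. Such states come from a single separation argument in the style of Day (Proposition \ref{p:states}). Its input is a multiplicative domain calculation for an amplified map, a device familiar from the theory of quantum groups (compare \cite{C,SV}). Fell's absorption principle then shows that, after localization, $\la\lm(s)\rho(t)\xi,\xi\ra$ is close in the norm of $A(G\times G)$ to an explicit function supported near the diagonal. Both axioms of an approximate indicator are read off from this one estimate (Theorem \ref{t:main}). We do not use the pointwise criterion for approximate indicators in \cite[\S3]{ARS}.

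The proof is complete at the end of Section \ref{s:main}. Section \ref{s:QSIN} contains an application. It was conjectured in \cite{CT} that only QSIN groups have relatively 1-biflat Fourier algebras, and this was confirmed there when $G$ is totally disconnected or $\LG$ is injective. We deduce the general case from Proposition \ref{p:states} and an inequality in the standard form.

\section{Preliminaries}

Throughout, $G$ is a locally compact group with a left Haar measure and modular function $\Delta$, and homological terms are understood in the operator space sense. The commuting regular representations on $\LT$ are
$$\lm(s)\xi(t)=\xi(s^{-1}t), \ \ \ \rho(s)\xi(t)=\Delta(s)^{1/2}\xi(ts),$$
and we put $\beta(s)=\lm(s)\rho(s)$. We refer to \cite{E} for the basic properties of $A(G)$ and $B(G)$. The Fourier algebra is the predual of $\LG=\lm(G)''$, and we write $\om_\xi(s)=\la\lm(s)\xi,\xi\ra$. By polarization, the functions $\om_\eta$ with $\eta\in C_c(G)$ span a dense subspace of $A(G)$. A \emph{state} in $A(G)$ is a positive definite element $u$ with $u(e)=1$. Products of states are states, and every neighbourhood of $e$ supports a real-valued state. The algebra $B(G)$ acts on $\LG$ by $\la\vphi\cdot x,u\ra=\la x,\vphi u\ra$, and $x\mapsto\vphi\cdot x$ is a normal map of $cb$-norm at most $\norm{\vphi}_{B(G)}$.

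We identify $G_\Delta$ with $G$. The adjoint of the restriction map $A(G\times G)\rightarrow A(G_\Delta)$ is the normal injective $*$-homomorphism
$$\Gam:\LG\rightarrow VN(G\times G)=\LG\oten\LG, \ \ \ \Gam(\lm(s))=\lm(s)\ten\lm(s).$$
Its range, being weak* closed, is the annihilator of $I(G_\Delta)=\{v\in A(G\times G)\mid v|_{G_\Delta}=0\}$. By spectral synthesis for closed subgroups \cite[Theorem 2]{Herz}, the functions whose support is compact and disjoint from $G_\Delta$ are dense in $I(G_\Delta)$.

We work with the usual splitting form of biflatness (see \cite[Theorem 1.5]{ARS} and \cite[\S4]{CT}). Thus $A(G)$ is \emph{relatively $1$-biflat} if there is a complete contraction $\Phi:VN(G\times G)\rightarrow\LG$ with $\Phi\circ\Gam=\id$ and
\begin{equation}\label{e:module}
\Phi((1\times a)\cdot X)=a\cdot\Phi(X)=\Phi((a\times 1)\cdot X), \ \ \ a\in A(G), \ X\in VN(G\times G),
\end{equation}
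where $(a\times b)(s,t)=a(s)b(t)$. Requiring only the first equality in (\ref{e:module}) gives \emph{relative $1$-flatness}. In either case $\Phi$ is unital, hence completely positive.

The map $\Phi$ need not be normal, but it can still be amplified. For von Neumann algebras $R$ and $N$ we have $R\oten N=\mc{CB}(R_*,N)$ \cite[\S\S7.1--7.2]{ER}. Composition with a unital completely positive map $\Psi$ on $N$ therefore defines a unital completely positive map $\id\ten\Psi$ on $R\oten N$, characterized by
$$(f\ten\id)\circ(\id\ten\Psi)=\Psi\circ(f\ten\id), \ \ \ f\in R_*.$$
We also recall Choi's multiplicative domain theorem \cite{Choi}: if $\Psi$ is unital and completely positive, and both $z$ and $\Psi(z)$ are unitary, then $\Psi(z^*xz)=\Psi(z)^*\Psi(x)\Psi(z)$ for all $x$.

Finally, $\LG$ is in standard form on $\LT$ \cite{H}. The conjugation is $J\eta(s)=\Delta(s)^{-1/2}\overline{\eta(s^{-1})}$, and the self-dual cone $\mc{P}$ is the closure of $\{\eta\ast J\eta\mid\eta\in C_c(G)\}$. Each state $u\in A(G)$ equals $\om_\xi$ for a unique $\xi\in\mc{P}$, which we call its \emph{cone vector}. The Powers--St\o rmer inequality says that $\norm{\xi-\xi'}^2\leq\norm{\om_\xi-\om_{\xi'}}$ for $\xi,\xi'\in\mc{P}$ \cite[Lemma 2.10]{H}. The unitary $\beta(r)=\lm(r)J\lm(r)J$ preserves $\mc{P}$, so $\beta(r)\xi$ is the cone vector of the state $u^r(s):=u(r^{-1}sr)$. Hence
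\begin{equation}\label{e:PS}
\norm{\beta(r)\xi-\xi}^2\leq\norm{u^r-u}_{A(G)}, \ \ \ r\in G.
\end{equation}

\section{Relative biflatness and approximate indicators}\label{s:main}

Following \cite[Definition 2.1]{ARS}, a \emph{contractive approximate indicator} for $G_\Delta$ is a net $(\vphi_\alpha)$ in the closed unit ball of $B(G\times G)$ such that
\begin{enumerate}
\item[(a)] $\norm{(\vphi_\alpha|_{G_\Delta})b-b}_{A(G)}\rightarrow0$ for every $b\in A(G)$;
\item[(b)] $\norm{\vphi_\alpha v}_{A(G\times G)}\rightarrow0$ for every $v\in I(G_\Delta)$.
\end{enumerate}

We begin by finding almost invariant states among the multiples of a given state. This is what allows us to prescribe their supports.

\begin{prop}\label{p:states} Suppose that $A(G)$ is relatively $1$-biflat. Let $w\in A(G)$ be a state, let $K\subseteq G$ be compact, and let $\ep>0$. Then there is a state $u_0\in A(G)$ such that $u=u_0w$ satisfies
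$$\int_K\norm{u^r-u}_{A(G)}\,dr<\ep.$$
\end{prop}

\begin{pf} Let $\Phi$ be as in (\ref{e:module}), and put $z=\Phi(x\ten1)$ for some $x\in\LG$. Since $a\cdot 1=a(e)1$, the first equality in (\ref{e:module}) gives $a\cdot z=a(e)z$ for all $a\in A(G)$. Fixing $a_0\in A(G)$ with $a_0(e)=1$, we get $\la z,a\ra=\la z,a_0a\ra=a(e)\la z,a_0\ra$, so $z$ is a scalar. Thus $\Phi(x\ten 1)=m(x)1$ for a state $m$ on $\LG$. The second equality in (\ref{e:module}) gives
\begin{equation}\label{e:w}
m(w\cdot x)=m(x), \ \ \ x\in\LG.
\end{equation}

We may assume that $K$ has positive measure. Let $W\in L^\infty(K)\oten\LG$ be the unitary given by the function $r\mapsto\lm(r)$. In leg notation $(\id\ten\Gam)(W)=W_{12}W_{13}$, so $\id\ten\Phi$ sends the unitary $W_{12}W_{13}$ to the unitary $W$. Let $X\in L^\infty(K)\oten\LG$. As $L^\infty(K)$ is abelian, $W_{13}$ commutes with $(W^*XW)_{12}$, and Choi's theorem yields
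\begin{equation}\label{e:inv}
\begin{split}
(\id\ten m)(W^*XW)\ten 1&=(\id\ten\Phi)\big((W_{12}W_{13})^*X_{12}(W_{12}W_{13})\big)\\
&=W^*\big((\id\ten m)(X)\ten 1\big)W=(\id\ten m)(X)\ten 1.
\end{split}
\end{equation}

Suppose that the conclusion fails. As $u$ ranges over the products $u_0w$, the functions $r\mapsto u^r-u$ form a convex subset of $L^1(K;A(G))$ which misses the open ball of radius $\ep$. The dual of this space is $L^\infty(K)\oten\LG$ \cite[\S IV.7]{T1}, so there is an $X$ in the dual whose real part is at least $\ep$ on the convex set. Viewing $1_K$ as an element of $L^1(K)$, put
$$y=(1_K\ten\id)(W^*XW-X)\in\LG.$$
Since $\la x,u^r\ra=\la\lm(r)^*x\lm(r),u\ra$, the pairing of $X$ with $r\mapsto u^r-u$ is $\la y,u\ra$. Hence $\re\la w\cdot y,u_0\ra\geq\ep$ for every state $u_0\in A(G)$, that is, $\re(w\cdot y)\geq\ep1$. But $m(w\cdot y)=m(y)=0$ by (\ref{e:w}) and (\ref{e:inv}), a contradiction.
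\qed\end{pf}

We can now prove \cite[Theorem 4.1]{CT}.

\begin{thm}\label{t:main} For any locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item $A(G)$ is relatively $1$-biflat;
\item $G_\Delta$ has a contractive approximate indicator in $B(G\times G)$.
\end{enumerate}
\end{thm}

\begin{pf} $(1)\Rightarrow(2)$: Let $\alpha=(U,K,\ep)$ run over the triples consisting of a neighbourhood of $e$, a compact set, and a positive number, directed so that $U$ and $\ep$ decrease while $K$ increases. Proposition \ref{p:states}, applied with $w$ supported in $U$, gives a state $u_\alpha$ supported in $U$ with $\int_K\norm{u_\alpha^r-u_\alpha}\,dr<\ep$. Let $\xi_\alpha$ be its cone vector, and define
$$\vphi_\alpha(s,t)=\la\lm(s)\rho(t)\xi_\alpha,\xi_\alpha\ra, \ \ \ s,t\in G.$$
This is a positive definite function of norm one in $B(G\times G)$.

Realize the left regular representation of $G\times G$ on $L^2(G;\LT)$ by $\pi(s,t)F(r)=\lm(s)F(t^{-1}r)$. Fix a unit vector $\eta\in C_c(G)$, put $b=\om_\eta$, and consider the unit vectors
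$$F_\alpha(r)=\eta(r)\rho(r)^*\xi_\alpha, \ \ \ F'_\alpha(r)=\eta(r)\lm(r)\xi_\alpha.$$
Their coefficient functions are
\begin{align*}
\la\pi(s,t)F_\alpha,F_\alpha\ra&=\int_G\eta(t^{-1}r)\overline{\eta(r)}\,\la\lm(s)\rho(r^{-1}t)\xi_\alpha,\rho(r^{-1})\xi_\alpha\ra\,dr=b(t)\vphi_\alpha(s,t),\\
\la\pi(s,t)F'_\alpha,F'_\alpha\ra&=\int_G\eta(t^{-1}r)\overline{\eta(r)}\,u_\alpha(r^{-1}st^{-1}r)\,dr=:\psi_\alpha(s,t).
\end{align*}
By (\ref{e:PS}),
$$\norm{F_\alpha-F'_\alpha}^2=\int_G|\eta(r)|^2\norm{\xi_\alpha-\beta(r)\xi_\alpha}^2\,dr\leq\norm{\eta}_\infty^2\int_{\supp\eta}\norm{u_\alpha^r-u_\alpha}\,dr\rightarrow0,$$
and therefore
\begin{equation}\label{e:key}
\norm{(1\times b)\vphi_\alpha-\psi_\alpha}_{A(G\times G)}\leq2\norm{F_\alpha-F'_\alpha}\rightarrow0.
\end{equation}

On the diagonal we have $\psi_\alpha(s,s)=b(s)$. Restricting (\ref{e:key}) to $G_\Delta$ thus proves (a) for $b=\om_\eta$, and so for all $b\in A(G)$ by linearity and density.

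For (b), by spectral synthesis it suffices to treat $v\in A(G\times G)$ with compact support disjoint from $G_\Delta$. The set
$$\{r^{-1}st^{-1}r\mid(s,t)\in\supp v, \ r\in\supp\eta\}$$
is compact and does not contain $e$. Eventually $u_\alpha$ vanishes on it, and then $\psi_\alpha v=0$. By (\ref{e:key}), $\norm{(1\times b)\vphi_\alpha v}\rightarrow0$ for $b=\om_\eta$, and again this extends to all $b\in A(G)$. Taking $b$ equal to $1$ on the second projection of $\supp v$ gives (b).

$(2)\Rightarrow(1)$: This is \cite[Proposition 2.3]{ARS}, and we recall the argument. Let $E$ be a point-weak* cluster point of the complete contractions $X\mapsto\vphi_\alpha\cdot X$ on $VN(G\times G)$. Then $E$ is completely contractive and commutes with the action of $B(G\times G)$. By (b) its range lies in $I(G_\Delta)^\perp=\Gam(\LG)$, and by (a) we have $E\circ\Gam=\Gam$. Since $\Gam(a\cdot x)=(1\times a)\cdot\Gam(x)=(a\times 1)\cdot\Gam(x)$, the map $\Phi=\Gam^{-1}\circ E$ is a completely contractive left inverse of $\Gam$ satisfying (\ref{e:module}).
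\qed\end{pf}

The same method covers the one-sided result of \cite{CT}. Write $\beta_1(s)f(t)=\Delta(s)f(s^{-1}ts)$ for the conjugation action on $\LO$, and recall that $G$ is \emph{inner amenable} if $L^\infty(G)$ has a conjugation invariant mean.

\begin{remark}\label{r:flat} Let $u$ be a state with cone vector $\xi$, and put $f=|\xi|^2$ and $c(r)=\norm{\beta(r)\xi-\xi}$. Then $\norm{\beta_1(s)f-f}_1\leq2c(s)$ and $c(s)^2\leq2c(sr)^2+2c(r)^2$. Averaging over $r$ in a compact neighbourhood $V$ of $e$ and using (\ref{e:PS}), we find
\begin{equation}\label{e:L1}
\norm{\beta_1(s)f-f}_1^2\leq\frac{16}{|V|}\int_{V\cup sV}\norm{u^r-u}_{A(G)}\,dr, \ \ \ s\in G.
\end{equation}
In Proposition \ref{p:states}, the second equality in (\ref{e:module}) was needed only for (\ref{e:w}), which is trivial when $w$ is the constant function $1$. The proposition therefore holds with $w=1$ if $A(G)$ is merely relatively 1-flat. By (\ref{e:L1}) we then obtain a net of probability densities whose weak* cluster points are conjugation invariant means. So relative 1-flatness implies inner amenability, which is the converse to \cite{RX} established in \cite[Theorem 3.4]{CT}.
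\end{remark}

\section{Relative biflatness and the QSIN condition}\label{s:QSIN}

The group $G$ is \emph{QSIN} if there is a bounded approximate identity $(f_\alpha)$ for $\LO$ with $\norm{\beta_1(s)f_\alpha-f_\alpha}_1\rightarrow0$ for each $s\in G$. In view of (\ref{e:L1}), the natural candidates are the densities $|\xi_\alpha|^2$. The difficulty is that the cone vector of a state with small support need not have small support. We show that, for the states of Proposition \ref{p:states}, most of its mass nevertheless lies near $e$.

The proof uses the Beurling--Deny inequality for the modulus, from the theory of non-commutative Dirichlet forms \cite{Cip}, together with the $2\times2$ matrix trick behind the Araki--Yamagami inequality \cite{AY}. Dirichlet forms of the type below are discussed in \cite[Example 5.5]{Wi}. We need two general facts about a standard form $(N,\mc{H},J,\mc{Q})$ \cite{H}, \cite[\S IX.1]{T2}. First, a vector $Y$ with $JY=Y$ is uniquely a difference $Y_+-Y_-$ of orthogonal vectors in $\mc{Q}$. Second, orthogonal vectors in $\mc{Q}$ have orthogonal supports in $N$ and in $N'$. In particular, $Y$ and $|Y|:=Y_++Y_-$ induce the same functional on $N$.

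\begin{prop}\label{p:conc} Let $u_0\in A(G)$ be a state, let $\eta\in C_c(G)$ be a unit vector, and let $\xi$ be the cone vector of $u_0\om_\eta$. Then every real-valued state $v\in A(G)$ satisfies
$$\int_G(1-v)|\xi|^2\leq2\int_G(1-v)|\eta|^2.$$
\end{prop}

\begin{pf} Let $\mc{S}$ be the space of Hilbert--Schmidt operators on $\C\oplus\LT$, and let $p$ be the projection onto the summand $\C$. The left Hilbert algebra $C_c(G;\mc{S})$ puts $N=\LG\oten\mc{B}(\C\oplus\LT)$ in standard form on $L^2(G;\mc{S})$, with
$$JF(s)=\Delta(s)^{-1/2}F(s^{-1})^*, \ \ \ \mc{Q}=\overline{\{F\ast JF\mid F\in C_c(G;\mc{S})\}}.$$

We first check that $v\mc{Q}\subseteq\mc{Q}$. Write $v=\om_\theta$, and let $a_k(r)$ be the coordinates of $\lm(r)^*\theta$ in an orthonormal basis. Since $v$ is real, $v(s)=\sum_ka_k(r)\overline{a_k(s^{-1}r)}$, uniformly for $r$ and $s^{-1}r$ in compact sets. For $F\in C_c(G;\mc{S})$ we have
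$$(F\ast JF)(s)=\int_GF(r)F(s^{-1}r)^*\Delta(s^{-1}r)^{1/2}\,dr.$$
Hence $v(F\ast JF)=\sum_k(a_kF)\ast J(a_kF)$. The series converges uniformly and its terms are supported in a fixed compact set, so its sum lies in $\mc{Q}$.

Write $u_0=\om_{\xi_0}$. Identify the Hilbert space $p\mc{S}(1-p)$ with $\LT$, and define a function with values in this corner by $Z(r)=\eta(r)\lm(r)^*\xi_0$. Then $\norm{Z(r)}=|\eta(r)|$ and
$$\la(\lm(s)\ten1)Z,Z\ra=u_0(s)\om_\eta(s), \ \ \ s\in G.$$
Put $Y=Z+JZ$. Conjugation of the values by $2p-1$ is a unitary which preserves $\mc{Q}$ and sends $Y$ to $-Y$. It therefore interchanges $Y_+$ and $Y_-$ and fixes $|Y|$. So the values of $|Y|$ commute with $p$, and $p|Y|=\xi'p$ for some $\xi'\in\LT$. For $\zeta\in\mc{P}$ we have $\zeta p\in\mc{Q}$, whence $\la\xi',\zeta\ra=\la|Y|,\zeta p\ra\geq0$. By self-duality, $\xi'\in\mc{P}$. Moreover, since $pY=Z$,
$$\om_{\xi'}(s)=\la(\lm(s)\ten p)|Y|,|Y|\ra=\la(\lm(s)\ten p)Y,Y\ra=u_0(s)\om_\eta(s).$$
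Thus $\xi'=\xi$. Now $1-v\geq0$, $\la Y_+,Y_-\ra=0$ and $\la vY_+,Y_-\ra\geq0$, so
$$\int_G(1-v)|\xi|^2\leq\la(1-v)|Y|,|Y|\ra=\la(1-v)Y,Y\ra-4\la vY_+,Y_-\ra\leq\la(1-v)Y,Y\ra.$$
The values of $Z$ and $JZ$ are orthogonal, and $v(s^{-1})=v(s)$, so the last term equals $2\int_G(1-v)|\eta|^2$.
\qed\end{pf}

\begin{thm}\label{t:QSIN} The conditions of Theorem \ref{t:main} hold if and only if $G$ is QSIN.
\end{thm}

\begin{pf} If $G$ is QSIN, a contractive approximate indicator for $G_\Delta$ is constructed in the proof of \cite[Theorem 2.4]{ARS}.

Conversely, suppose that $A(G)$ is relatively 1-biflat, and let $\alpha=(U,K,\ep)$ be as in the proof of Theorem \ref{t:main}, with $U$ open. Choose a real-valued state $v$ supported in $U$, and then a unit vector $\eta\in C_c(G)$ supported where $1-v<\ep$. Apply Proposition \ref{p:states} with $w=\om_\eta$. Let $\xi_\alpha$ be the cone vector of the resulting state, and put $f_\alpha=|\xi_\alpha|^2$. By Proposition \ref{p:conc},
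$$\int_{G\setminus U}f_\alpha\leq\int_G(1-v)f_\alpha\leq2\ep.$$
The probability densities $f_\alpha$ therefore form an approximate identity for $\LO$. By (\ref{e:L1}), $\norm{\beta_1(s)f_\alpha-f_\alpha}_1\rightarrow0$ for every $s\in G$.
\qed\end{pf}

The remarks following \cite[Theorem 2.4]{ARS} raise the possibility that a group might embed continuously into a QSIN group without being QSIN itself. This cannot happen.

\begin{cor} If a locally compact group $G$ admits a continuous injective homomorphism into a QSIN group, then $G$ is QSIN. In particular, closed subgroups of QSIN groups are QSIN.
\end{cor}

\begin{pf} The construction in the proof of \cite[Theorem 2.4]{ARS} is carried out under this hypothesis, and gives a contractive approximate indicator for $G_\Delta$. Now apply Theorem \ref{t:QSIN}.
\qed\end{pf}

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami, An inequality for Hilbert--Schmidt norm, Comm. Math. Phys. 81 (1981), 89--96.

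\bibitem{ARS} O. Yu. Aristov, V. Runde and N. Spronk, Operator biflatness of the Fourier algebra and approximate indicators for subgroups, J. Funct. Anal. 209 (2004), 367--387.

\bibitem{Choi} M.-D. Choi, A Schwarz inequality for positive linear maps on $C^*$-algebras, Illinois J. Math. 18 (1974), 565--574.

\bibitem{Cip} F. Cipriani, Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras, J. Funct. Anal. 147 (1997), 259--300.

\bibitem{C} J. Crann, Inner amenability and approximation properties of locally compact quantum groups, arXiv:1709.01770.

\bibitem{CT} J. Crann and Z. Tanko, On the operator homology of the Fourier algebra and its $cb$-multiplier completion, arXiv:1602.05259.

\bibitem{ER} E. G. Effros and Z.-J. Ruan, Operator Spaces, Oxford University Press, 2000.

\bibitem{E} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France 92 (1964), 181--236.

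\bibitem{H} U. Haagerup, The standard form of von Neumann algebras, Math. Scand. 37 (1975), 271--283.

\bibitem{Herz} C. Herz, Harmonic synthesis for subgroups, Ann. Inst. Fourier (Grenoble) 23 (1973), no. 3, 91--123.

\bibitem{LR} V. Losert and H. Rindler, Asymptotically central functions and invariant extensions of Dirac measure, in: Probability Measures on Groups VII, Lecture Notes in Math. 1064, Springer, 1984, 368--378.

\bibitem{Ru} Z.-J. Ruan, The operator amenability of $A(G)$, Amer. J. Math. 117 (1995), 1449--1474.

\bibitem{RX} Z.-J. Ruan and G. Xu, Splitting properties of operator bimodules and operator amenability of Kac algebras, in: Operator Theory, Operator Algebras and Related Topics, Theta Foundation, 1997, 193--216.

\bibitem{SV} P. M. So\l tan and A. Viselter, A note on amenability of locally compact quantum groups, Canad. Math. Bull. 57 (2014), 424--430.

\bibitem{T1} M. Takesaki, Theory of Operator Algebras I, Springer, 1979.

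\bibitem{T2} M. Takesaki, Theory of Operator Algebras II, Springer, 2003.

\bibitem{Wi} M. Wirth, Modular completely Dirichlet forms as squares of derivations, arXiv:2307.04502.

\end{thebibliography}

\end{document}
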